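\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,centernot}
\usepackage{thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}

\newcommand{\s}[1]{\textup{\textsf{#1}}}
\newcommand{\twoalpha}{{}^\alpha 2}
\newcommand{\lexpow}[1]{\langle {}^{#1}2,<_{\operatorname{lex}}\rangle}
\newcommand{\twoalphalex}{\lexpow{\alpha}}
\newcommand{\narrow}{\centernot\rightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\title[A Short Proof of the Trichotomy for IEPRs]{A Short Proof of the Trichotomy for\\ Infinite-Exponent Partition Relations\\ on Higher Analogues of the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E02; Secondary 06A05, 03E25, 05D10}
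\keywords{Partition relations, lexicographic orders, scattered orders, Axiom of Choice}

\begin{document}
\maketitle

We give a short proof in \s{ZF} of the classification, due to Gardiner, Schilhan and Weinert, of the relations $\twoalphalex\rightarrow(\tau)^\tau$ with $\tau$ countable, and of the four theorems from which they derive it. The only prerequisite is elementary ordinal arithmetic. Two of the four theorems come from a single equivalence which holds for every infinite $\alpha$.

\section{Introduction}\label{introduction:section}
\subsection{Background and main results}\label{background:subsection}
The study of infinite-exponent partition relations (IEPRs) on linear orders was begun by Gardiner \cite{Ga}, who settled the case of countable exponents on the real line. Gardiner, Schilhan and Weinert \cite{GSW} extended this to the orders $\twoalphalex$, whose choiceless Ramsey theory for finite exponents had been developed in \cite{LSW}. We reprove their main results, keeping their numbering.

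We work in \s{ZF}, and $\alpha$ is always an infinite ordinal. Call an order, or its type, \emph{tame} if it is a finite sum of ordinals and reverse ordinals.

\begin{restatable}{thm}{doubling}\label{doubling:thm}
If $\tau\neq0$ and $\tau+\tau\le\tau$, then $\twoalphalex\narrow(\tau)^\tau$.
\end{restatable}

\begin{restatable}{thm}{scattered}\label{scattered:thm}
If $\tau$ is scattered and well-orderable and embeds $\omega^*\omega$ or $\omega\omega^*$, then $\twoalphalex\narrow(\tau)^\tau$.
\end{restatable}

\begin{restatable}{thm}{countablecase}\label{countable:thm}
Suppose that $\alpha$ and $\tau$ are countably infinite. Then $\twoalphalex\rightarrow(\tau)^\tau$ holds exactly when $\omega\rightarrow(\omega)^\omega$ holds and $\tau$ is $\omega+m$ or $m+\omega^*$ for some $m<\omega$.
\end{restatable}

\begin{restatable}{thm}{initialcase}\label{initial:thm}
If $\kappa$ is an infinite initial ordinal and $\tau$ is tame, with all summands of length less than $\kappa$, then
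\[\lexpow{\kappa}\rightarrow(\tau)^\tau\iff\kappa\rightarrow(\beta)^\beta,\]
where $\beta=\beta(\tau)$ is the ordinal recalled in \S\ref{definitions:subsection}.
\end{restatable}

\begin{restatable}[Trichotomy]{cor}{trichotomy}\label{trichotomy:cor}
Every countably infinite order type $\tau$ falls under one of three cases.
\begin{enumerate}
\item If $\tau$ is $\omega+m$ or $m+\omega^*$ with $m<\omega$, then $\lexpow{\omega}\rightarrow(\tau)^\tau$ is equivalent to $\omega\rightarrow(\omega)^\omega$.
\item If $\tau$ is any other tame type, then $\twoalphalex\narrow(\tau)^\tau$ for all countable $\alpha$, while $\lexpow{\omega_1}\rightarrow(\tau)^\tau$ is equivalent to $\omega_1\rightarrow(\beta)^\beta$ for $\beta=\beta(\tau)$.
\item If $\tau$ is not tame, then $\twoalphalex\narrow(\tau)^\tau$ for all $\alpha$.
\end{enumerate}
\end{restatable}

The proofs in \cite{GSW} are the only earlier ones known to us; the sequel \cite{GS} carries the negative results over to other orders, but relies on them to do so. Our main saving is that Theorem \ref{initial:thm} and the tame case of Theorem \ref{countable:thm} both follow from the next statement, which appears to be new. It places no restriction on $\alpha$ or on the lengths of the summands.

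\begin{restatable}{thm}{tamecase}\label{tame:thm}
Let $\tau$ be infinite and tame, and let $\rho=\rho(\tau)$ be its leading term (Definition \ref{rho:defn}). Then
\[\twoalphalex\rightarrow(\tau)^\tau\iff|\alpha|\rightarrow(\rho)^\rho.\]
\end{restatable}

Its proof homogenises finitely many comparisons of splitting levels at once. For countable $\alpha$, the negative relations with tame exponent then reduce to the fact that $\omega$ has no subset of type greater than $\omega$. This replaces the coherent selectors and the case analysis of \cite[\S3]{GSW}.

The second saving concerns Theorem \ref{scattered:thm}. Its proof in \cite{GSW} uses two inductions on Hausdorff rank, a theorem of Jullien \cite{Ju}, and the decomposition theorem from Laver's solution of Fra\"iss\'e's conjecture \cite{Lav}. We use the elementary Lemma \ref{interval:lemma} in place of all of these. Finally, in Theorem \ref{doubling:thm}, minimising one ordinal takes the place of a condensation argument and the construction of a binary tree.

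Much is retained from \cite{GSW}. The colouring for Theorem \ref{scattered:thm} is theirs, as is the idea of inserting a pair of points to change the colour, and our colouring for Theorem \ref{doubling:thm} is a pared-down form of theirs. Reading a set of ordinals off the splitting levels of a copy goes back to \cite{Ga} and \cite{GSW}. Other debts are noted where they occur.

\subsection{Terminology and notation}\label{notation:subsection}
For order types, $\sigma\le\tau$ means that $\sigma$ embeds in $\tau$, $\sigma^*$ is the reverse of $\sigma$, and $\sigma\tau$ is the sum of $\tau$-many copies of $\sigma$. An \emph{interval} is any convex set. For subsets of an order, $X<Y$ means that every point of $X$ is below every point of $Y$, and $X_{<x}\coloneqq\{y\in X:y<x\}$, with the obvious variants. An order is \emph{scattered} if it has no densely ordered subset with more than one point. Two points lie in the same \emph{condensation class} if only finitely many points lie between them; an infinite class has type $\omega$, $\omega^*$ or $\omega^*+\omega$.

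We write $[L]^\tau$ for the set of \emph{copies} of $\tau$ in $L$, that is, subsets of type $\tau$. The relation $L\rightarrow(\tau)^\tau$ asserts that every $F:[L]^\tau\to2$ has a \emph{homogeneous} set, meaning some $H\in[L]^\tau$ with $F$ constant on $[H]^\tau$. In particular it is false when $[L]^\tau=\emptyset$. A statement about copies is identified with the colouring given by its truth value.

For distinct $x,y\in\twoalpha$, let $\delta(x,y)$ be the first coordinate at which they differ. Then
\begin{equation}\label{triple:eq}
x<y<z\implies\delta(x,y)\ne\delta(y,z)\ \text{ and }\ \delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}.
\end{equation}
If $X\subseteq\twoalpha$ has at least two points, let $\delta(X)$ be the least value of $\delta$ on pairs from $X$. The \emph{halves} of $X$ are the non-empty sets $X^0<X^1$ given by
\[X^e\coloneqq\{x\in X:x(\delta(X))=e\}.\]
A pair from $X$ has $\delta(x,y)=\delta(X)$ precisely when it meets both halves. So if $Y_0\subseteq X^0$ and $Y_1\subseteq X^1$ are non-empty, they are the halves of $Y_0\cup Y_1$.

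A \emph{cone} of $X$ is a set $\{y\in X:y\restriction\xi=x\restriction\xi\}$ with $x\in X$ and $\xi\le\alpha$. Cones are intervals of $X$, and any two are nested or disjoint.

\subsection{Preliminary definitions and observations}\label{definitions:subsection}
Recall that no well-order embeds in a proper initial segment of itself, so a subset of the same type is cofinal. If $\gamma$ is a power of $\omega$ (possibly $\omega^0=1$), then its non-empty final segments have type $\gamma$, and the ordinals below $\gamma$ are closed under addition.

\begin{defn}\label{rho:defn}
Let $\tau$ be infinite and tame. Using Cantor normal forms, write
\begin{equation}\label{sum:eq}
\tau=\pi_0+\dots+\pi_{n-1},\qquad\pi_i\in\{\gamma_i,\gamma_i^*\},\quad\gamma_i\text{ a power of }\omega.
\end{equation}
If $\gamma$ is the largest of the $\gamma_i$ and it occurs $k$ times, the \emph{leading term} of $\tau$ is $\rho(\tau)\coloneqq\gamma k$.
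\end{defn}

Any copy in $\tau$ of a power of $\omega$, or of its reverse, has a subcopy inside a single summand. Hence $\gamma$ is the largest power of $\omega$ which embeds in $\tau$ or $\tau^*$, and $k$ is the largest number of copies of $\gamma$ or $\gamma^*$ which fit one after another in $\tau$. So $\rho(\tau)$ does not depend on the expression \eqref{sum:eq}.

The ordinal $\beta(\tau)$ of \cite[\S4]{GSW} is obtained from one such expression by adding the $\gamma_i$ in decreasing order. All we need to know about it is that $\beta(\tau)=\gamma k+\vartheta$ for some $\vartheta<\gamma$. For finite $\tau$ we put $\beta(\tau)=\tau$.

\begin{obs}\label{blocks:obs}
Let $\gamma$ be a power of $\omega$, and let a set of type $\gamma k+\vartheta$, where $k<\omega$ and $\vartheta<\gamma$, be cut into successive intervals of types $\gamma,\dots,\gamma,\vartheta$. Then any subset of type $\gamma k+\vartheta$ meets these intervals in sets of types $\gamma,\dots,\gamma,\vartheta$.
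\end{obs}
\begin{proof}
If one of the first $k$ intersections were shorter than $\gamma$, the subset would be shorter than $\gamma k$. For the last intersection, cancel $\gamma k$ on the left.
\end{proof}

The next observation is presumably folklore; compare the remark on finitely many colours in \cite[\S1.2]{Ga}.

\begin{obs}\label{finitelymany:obs}
If $L\rightarrow(\tau)^\tau$, then any finitely many colourings $[L]^\tau\to2$ have a common homogeneous set.
\end{obs}
\begin{proof}
Given colourings $F$ and $G$, let $K(A)=G(A)$ if $A$ is homogeneous for $F$, and $K(A)=F(A)$ otherwise. Suppose $H$ is homogeneous for $K$. Some $H'\in[H]^\tau$ is homogeneous for $F$, since otherwise $K=F$ on $[H]^\tau$ and $H$ itself would be. Now $K=G$ on $[H']^\tau$, so $H'$ is homogeneous for both $F$ and $G$. We may therefore replace two colourings by one, and induct.
\end{proof}

\section{Exponents which fail for every $\alpha$}\label{negative:section}
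In both proofs of this section we define a colouring and find subcopies of each colour inside an arbitrary copy of $\tau$.

\doubling*
\begin{proof}
Colour $A\in[\twoalpha]^\tau$ by the statement ``both halves of $A$ are infinite and $\delta(A^0)<\delta(A^1)$''. Call a subset of $\twoalpha$ \emph{large} if it contains a copy of $\tau$. Large sets are infinite.

\begin{claim}
Every large set $X$ has a subset $M$ whose halves are both large.
\end{claim}
\begin{claimproof}
Let $M$ be the set of $x\in X$ for which $X_{<x}$ and $X_{>x}$ are large. It is non-empty because $\tau+1+\tau\le\tau$. If $x\in M$, then $X_{<x}$ contains a copy of $\tau+\tau$, whose second summand lies in $M$. Thus $M_{<x}$ is large, and symmetrically so is $M_{>x}$. So all non-empty initial and final segments of $M$ are large, including $M^0$ and $M^1$.
\end{claimproof}

For large $X$, put
\[\varsigma(X)\coloneqq\sup\{\delta(Y):Y\subseteq X\text{ is large}\}.\]
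This supremum is not attained: applying the claim to $Y$ gives a large $M^0\subseteq Y$ with $\delta(M^0)>\delta(M)\ge\delta(Y)$.

Fix $A\in[\twoalpha]^\tau$. Take a large $X\subseteq A$ with $\varsigma(X)$ least, and $M\subseteq X$ as in the claim. By minimality, $\varsigma(M^0)=\varsigma(M^1)$. Since $\tau+\tau\le\tau$, we can write $\tau=\tau_0+\tau_1$ with $\tau\le\tau_0$ and $\tau\le\tau_1$. Pick $Y_0\in[M^0]^{\tau_0}$. Then $\delta(Y_0)<\varsigma(M^0)=\varsigma(M^1)$, so some large $Y\subseteq M^1$ has $\delta(Y)>\delta(Y_0)$. Pick $Y_1\in[Y]^{\tau_1}$. The set $Y_0\cup Y_1\in[A]^\tau$ has halves $Y_0$ and $Y_1$, and $\delta(Y_0)<\delta(Y_1)$. Choosing $Y_1$ first instead gives a subcopy with $\delta(Y_0)>\delta(Y_1)$. Hence $A$ is not homogeneous.
\end{proof}

\scattered*
We need only one well-behaved interval of $\tau$, and it can be found directly. The proof below starts with a condensation in the manner of Hausdorff \cite{Ha}. It ends with a device familiar from \cite{Lav}, applied here just to ordinals.

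\begin{lemma}\label{interval:lemma}
Let $A$ be a scattered, well-orderable linear order which is not tame. Then $A$ or its reverse has an interval
\[I=W_0+R_0+W_1+R_1+\cdots\]
such that
\begin{enumerate}[(a)]
\item each $W_n$ is well-ordered, and possibly empty;
\item each $R_n$ is non-empty, reverse well-ordered, and has no least element;
\item $I$ embeds in each of its non-empty final segments.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a well-ordering of the set $A$, to be used for all choices of points. Put $x\sim y$ if the closed interval between $x$ and $y$ is tame. Suborders and finite sums of tame orders are tame, so this is an equivalence relation whose classes are intervals. Suppose every class were tame. Then there would be at least two classes, and no two could be adjacent, as their union would be a tame interval. A set of representatives would be densely ordered, which is impossible. So some class $K$ is not tame. Fix $c\in K$. After reversing $A$ if necessary, $Y_0\coloneqq K_{\ge c}$ is not tame.

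Given a final segment $Y_n$ of $Y_0$ which is not tame, let $W_n$ be its largest well-ordered initial segment. Then $Z\coloneqq Y_n\setminus W_n$ is non-empty and has no least element. For $y\in Z$ the set $Z_{\le y}\subseteq[c,y]$ is tame, and its first non-empty summand, having no least element, is reverse well-ordered. So we can choose $z\in Z$ such that $R_n\coloneqq Z_{\le z}$ is reverse well-ordered. The remainder $Y_{n+1}\coloneqq Z_{>z}$ is again not tame. This recursion produces an interval satisfying (a) and (b).

In an $\omega$-sequence of ordinals, only finitely many terms can exceed all but finitely many of the others, since otherwise there would be a strictly decreasing subsequence. So after discarding finitely many initial summands, each $W_n$ embeds in infinitely many $W_m$ and each $R_n$ in infinitely many $R_m$. Given a non-empty final segment of $I$, embed $W_0,R_0,W_1,\dots$ in turn, each in the first suitable summand which lies in that segment and beyond those already used. No choice is involved, as we can map each $W_n$ onto an initial segment of its target and each $R_n$ onto a final segment. This proves (c).
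\end{proof}

\begin{proof}[Proof of Theorem \ref{scattered:thm}]
A copy of $\omega^*\omega$ in a tame order would have a non-empty final segment inside one summand, yet every such segment embeds both $\omega$ and $\omega^*$. The case of $\omega\omega^*$ is symmetric, so $\tau$ is not tame. As $\twoalphalex$ is isomorphic to its reverse, we may assume that $\tau$ itself has an interval as in Lemma \ref{interval:lemma}.

Following \cite[\S2]{GSW}, give a copy of $\tau$ colour $1$ if it has a two-element cone lying in one of its infinite condensation classes, and colour $0$ otherwise. Fix $A\in[\twoalpha]^\tau$.

\begin{claim}
Some $B\in[A]^\tau$ has colour $0$.
\end{claim}
\begin{claimproof}
Each point of $A$ lies in a largest finite cone, obtained by taking $\xi$ least in the definition. These maximal finite cones partition $A$ into finite intervals. Form $B$ by deleting all but the least point from each of them that lies in an infinite condensation class. For every class $K$ of $A$ we have $K\cap B\cong K$. Hence $B\cong A$, and the sets $K\cap B$ are the classes of $B$.\footnote{For classes of type $\omega^*+\omega$, a well-ordering of $A$ provides base points with which to specify the isomorphisms.}

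Any cone of $B$ is $X\cap B$ for a cone $X$ of $A$. If $X$ is infinite, then it is a union of infinitely many maximal finite cones, each meeting $B$, so $X\cap B$ is infinite. If $X$ is finite and meets an infinite class, then $X\cap B$ has at most one point.
\end{claimproof}

\begin{claim}
Some $B\in[A]^\tau$ has colour $1$.
\end{claim}
\begin{claimproof}
Take $I\subseteq A$ as in Lemma \ref{interval:lemma}, and let $R\coloneqq\bigcup_nR_n$. Pick $x\in R^0$ and $m$ with $R_m\subseteq R^1$. The half $R_m^0$ is infinite by (b). Pick $u<v$ in it, and pick $w\in R_m^1$. Then
\[\delta(x,u)=\delta(R)<\delta(u,v)\qquad\text{and}\qquad\delta(v,w)=\delta(R_m)<\delta(u,v).\]
So the cone of points of $A$ agreeing with $u$ below $\delta(u,v)$ contains $u$ and $v$, and lies strictly between $x$ and $w$.

By (c), $I_{>x}$ embeds in $I_{>w}$. Extending by the identity above $I$, we get a copy $Y\subseteq A_{>w}$ of $A_{>x}$. Set
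\[B\coloneqq A_{\le x}\cup\{u,v\}\cup Y.\]
Then $\{u,v\}$ is a cone of $B$. By (b), $A_{\le x}$ ends in an interval of type $\omega^*$. Hence $u$ and $v$ lie in an infinite condensation class of $B$, and $B\cong A$ because $\omega^*+2=\omega^*$.
\end{claimproof}
Thus $A$ is not homogeneous.
\end{proof}

\section{Tame exponents}\label{tame:section}
This section is devoted to the following equivalence.

\tamecase*
Fix an expression \eqref{sum:eq} for $\tau$ with $n$ least, and let $\gamma$ and $k$ be as in Definition \ref{rho:defn}. A \emph{decomposition} of $A\in[\twoalpha]^\tau$ is a partition into intervals $A_0<\dots<A_{n-1}$ of types $\pi_0,\dots,\pi_{n-1}$. We first show that a subcopy uses every piece in full. This belongs to Jullien's theory of minimal decompositions (see \cite{Ju} and \cite[\S4]{LPW}), but our case takes only a few lines.

\begin{lemma}\label{rigid:lemma}
Let $B\subseteq A$ be copies of $\tau$, with decompositions $\langle B_i:i<n\rangle$ and $\langle A_i:i<n\rangle$. Then $B_i\cap A_i$, and hence also $B\cap A_i$, has type $\pi_i$ for every $i<n$.
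\end{lemma}
\begin{proof}
As $\gamma_i$ is a power of $\omega$, there is $f(i)<n$ such that $B_i\cap A_{f(i)}$ has type $\pi_i$. The map $f$ is weakly increasing. Suppose $f(i)>i$ for some $i$, and take the largest such $i$. Then $i<f(i)\le f(i+1)\le i+1$, so $\pi_i+\pi_{i+1}\le\pi_{i+1}$. No reverse ordinal embeds in a proper final segment of itself, so $\pi_{i+1}$ is an ordinal. It follows that $\pi_i+\pi_{i+1}=\pi_{i+1}$, contrary to the minimality of $n$. Symmetrically, $f(i)<i$ is impossible.
\end{proof}

Decompositions need not be unique, as $\omega^*+\omega$ shows. Like \cite[\S4]{GSW}, we let the splitting levels decide. Call $i<n-1$ a \emph{valley} if $\pi_i$ is an infinite reverse ordinal and $\pi_{i+1}$ is an infinite ordinal; no two valleys are consecutive. A decomposition is \emph{aligned} if $A_i$ and $A_{i+1}$ are the halves of $A_i\cup A_{i+1}$ for each valley $i$. A copy is \emph{aligned} if it has an aligned decomposition.

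\begin{lemma}\label{aligned:lemma}
Let $A\in[\twoalpha]^\tau$.
\begin{enumerate}[(a)]
\item Some $B\in[A]^\tau$ is aligned.
\item If $\langle A_i:i<n\rangle$ is an aligned decomposition of $A$ and $B\in[A]^\tau$, then $\langle B\cap A_i:i<n\rangle$ is an aligned decomposition of $B$.
\item $A$ has at most one aligned decomposition.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take any decomposition. At each valley $i$, put $U=A_i\cup A_{i+1}$, and replace $A_i$ by its non-empty initial segment $A_i\cap U^0$ and $A_{i+1}$ by its non-empty final segment $A_{i+1}\cap U^1$. The types are unchanged. Part (b) is immediate from Lemma \ref{rigid:lemma}.

For (c), apply Lemma \ref{rigid:lemma} to two aligned decompositions $\langle A_i\rangle$ and $\langle B_i\rangle$ of $A$. If $\pi_i$ is an ordinal, then $A_i\cap B_i$ is cofinal in both $A_i$ and $B_i$, so these pieces end at the same cut of $A$. Symmetrically, if $\pi_{i+1}$ is a reverse ordinal, then $A_{i+1}$ and $B_{i+1}$ begin at the same cut. So the two decompositions make the same cuts, except possibly at valleys. At a valley $i$ we therefore have $A_i\cup A_{i+1}=B_i\cup B_{i+1}$, and both decompositions cut this set into its halves.
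\end{proof}

\begin{proof}[Proof of Theorem \ref{tame:thm}]
Let $\kappa=|\alpha|$.

($\Longleftarrow$) This is the argument of \cite[\S4]{GSW}, with the summands sorted by length. Take binary strings $s_0<\dots<s_{n-1}$ of length $n$. For $\xi<\kappa$, let $e_i(\xi)\in\twoalpha$ consist of $s_i$, then $\xi$ ones, then zeros, if $\pi_i=\gamma_i$; otherwise let it consist of $s_i$, then $\xi$ zeros, then ones. So $e_i$ is strictly increasing in the first case and strictly decreasing in the second, and the ranges of $e_0,\dots,e_{n-1}$ follow one another.

Added in weakly increasing order, the $\gamma_i$ have sum $\gamma k=\rho$. Cut each $X\in[\kappa]^\rho$ into intervals $X_i$ of type $\gamma_i$, arranged in one fixed such order, and put
\[E(X)\coloneqq\bigcup_{i<n}e_i[X_i]\in[\twoalpha]^\tau.\]
By Lemma \ref{rigid:lemma}, every member of $[E(X)]^\tau$ is $E(X')$ for some $X'\in[X]^\rho$. So for any $F:[\twoalpha]^\tau\to2$, if $X$ is homogeneous for $F\circ E$, then $E(X)$ is homogeneous for $F$.

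($\Longrightarrow$) Fix $F:[\kappa]^\rho\to2$ and a bijection $b:\alpha\to\kappa$.\footnote{We do not assume that $[\kappa]^\rho$ is non-empty; the proof will show that it is.} Let $J\coloneqq\{i<n:\gamma_i=\gamma\}$, a set of size $k$. For an aligned copy $A$ and $i\in J$, list the $i$th piece of its aligned decomposition as $\langle a^i_\xi:\xi<\gamma\rangle$, upwards if $\pi_i=\gamma$ and downwards if $\pi_i=\gamma^*$. Put
\[d^i_\xi(A)\coloneqq\delta(a^i_\xi,a^i_{\xi+1}),\qquad N_i(A)\coloneqq\{b(d^i_\xi(A)):\xi<\gamma\},\qquad N(A)\coloneqq\bigcup_{i\in J}N_i(A).\]
Consider the following finitely many statements about $A$, where $i,j\in J$. We count them as false when $A$ is not aligned.
\begin{enumerate}[(i)]
\item $d^i_0(A)<d^i_1(A)$;
\item $b(d^i_0(A))<b(d^i_1(A))$;
\item $b(d^i_0(A))<b(d^j_0(A))$;
\item $N(A)$ has type $\rho$ and $F(N(A))=1$.
\end{enumerate}
By Observation \ref{finitelymany:obs} and Lemma \ref{aligned:lemma}(a), some aligned $H$ is homogeneous for all of them. Write $H_i=\{h^i_\xi:\xi<\gamma\}$, $i\in J$, for its listed pieces, and $d^i_\xi$ for $d^i_\xi(H)$. By Lemma \ref{aligned:lemma}(b) and (c), if we shrink the $H_i$ to any subsets of the same types, we get an aligned copy whose corresponding pieces are those subsets.

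\begin{claim}
$N(H)$ has type $\rho$, and every $Y\in[N(H)]^\rho$ is $N(B)$ for some $B\in[H]^\tau$.
\end{claim}
\begin{claimproof}
Let $i\in J$. Since $\gamma$ is an infinite power of $\omega$, any three points $x,y,z$ of $H_i$, taken in the order of the list, are the first three points of a subcopy of $H_i$. By homogeneity for (i), the inequality $\delta(x,y)<\delta(y,z)$ holds for all such triples or for none. If it held for none, then \eqref{triple:eq} would give a descending sequence of ordinals $d^i_0>d^i_1>\cdots$. So it holds for all, and \eqref{triple:eq} yields
\begin{equation}\label{comb:eq}
\delta(h^i_\xi,h^i_\nu)=d^i_\xi\qquad\text{whenever }\xi<\nu<\gamma.
\end{equation}
The same argument with (ii) shows that $b(\delta(x,y))<b(\delta(y,z))$ for all such triples. By \eqref{comb:eq}, the map $\xi\mapsto b(d^i_\xi)$ is then strictly increasing, so $N_i(H)$ has type $\gamma$.

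For distinct $i,j\in J$ we can pass to tails of the two lists independently. By homogeneity for (iii), the truth of $b(d^i_\xi)<b(d^j_\nu)$ does not depend on $\xi$ and $\nu$. As $N_j(H)$ has no largest element, either $N_i(H)<N_j(H)$ or $N_j(H)<N_i(H)$. Thus $N(H)$ has type $\gamma k=\rho$.

Finally, any $Y\in[N(H)]^\rho$ meets each $N_i(H)$ in a set of type $\gamma$, by Observation \ref{blocks:obs}. Obtain $B\in[H]^\tau$ by shrinking each $H_i$ with $i\in J$ to $\{h^i_\xi:b(d^i_\xi)\in Y\}$. Then $N(B)=Y$ by \eqref{comb:eq}.
\end{claimproof}
Since $H$ is homogeneous for (iv), the claim shows that $N(H)$ is homogeneous for $F$.
\end{proof}

\section{The cases of $\alpha$ countable and $\alpha$ initial}\label{cases:section}
We now read off the two remaining theorems, beginning with a consequence of \S\ref{negative:section}.

\begin{obs}\label{nontame:obs}
If $\tau$ is countable and not tame, then $\twoalphalex\narrow(\tau)^\tau$ for every $\alpha$.
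\end{obs}
\begin{proof}
If $\tau$ is scattered, the proof of Theorem \ref{scattered:thm} applies, as the copy of $\omega^*\omega$ or $\omega\omega^*$ served there only to show that $\tau$ is not tame. Otherwise $\tau$ embeds the rationals, and hence every countable order. Then $\tau+\tau\le\tau$ and Theorem \ref{doubling:thm} applies.
\end{proof}

\countablecase*
\begin{proof}
By Observation \ref{nontame:obs} we may assume that $\tau$ is tame. By Theorem \ref{tame:thm}, the relation is then equivalent to $\omega\rightarrow(\rho)^\rho$, which is false unless $\rho=\omega$. Now $\rho=\omega$ means that exactly one summand in \eqref{sum:eq} is infinite, and that this summand is $\omega$ or $\omega^*$. Equivalently, $\tau$ is $\omega+m$ or $m+\omega^*$ for some $m<\omega$.
\end{proof}

\initialcase*
It remains only to pass from $\rho(\tau)$ to $\beta(\tau)$. We do this by shifting sets of ordinals by suprema, as in \cite[\S4]{GSW}. The function $g$ below keeps the shifted sets inside $\kappa$ when $\kappa$ is singular, as even $\omega_1$ may be in \s{ZF}.

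\begin{proof}
For finite $\tau$ both relations hold trivially. Otherwise $\rho=\gamma k$ and $\beta=\rho+\vartheta$ with $\vartheta<\gamma<\kappa$, and by Theorem \ref{tame:thm} it suffices to show that
\[\kappa\rightarrow(\rho)^\rho\iff\kappa\rightarrow(\beta)^\beta.\]
From right to left, give each set of type $\beta$ the colour of its initial segment of type $\rho$, and take that initial segment of a homogeneous set.

For the converse, fix $F:[\kappa]^\beta\to2$ and a weakly increasing $g:\kappa\to\operatorname{cf}\kappa$ whose fibres are bounded in $\kappa$. As $\vartheta+\rho=\rho$, we can cut each $A\in[\kappa]^\rho$ into intervals $A_0<A_1<\dots<A_k$ of types $\vartheta,\gamma,\dots,\gamma$. Let $A'_k=A_k$ if $A_k$ is bounded in $\kappa$, and $A'_k=g[A_k]$ otherwise. In the second case $\operatorname{cf}\kappa\le\gamma<\kappa$, so $A'_k$ is always bounded. Writing $X\oplus Y\coloneqq X\cup\{(\sup X)+y:y\in Y\}$, put
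\[S(A)\coloneqq\bigl((A_1\cup\dots\cup A_{k-1})\oplus A'_k\bigr)\oplus A_0.\]
This is a subset of $\kappa$, because $\kappa$ is closed under addition.

By Observation \ref{finitelymany:obs}, some $H\in[\kappa]^\rho$ is homogeneous both for ``$g$ agrees on the first two points of $A_k$'' and for ``$S(A)$ has type $\beta$ and $F(S(A))=1$''. By the first statement, $g$ is constant or strictly increasing on $H_k$, and it cannot be constant if $H_k$ is unbounded. So $S(H)$ consists of order-preserving images of $H_1,\dots,H_k,H_0$, in this order, and has type $\beta$.

By Observation \ref{blocks:obs}, any $Y\in[S(H)]^\beta$ pulls back to sets $B_i\subseteq H_i$ with $B_i\cong H_i$. Their union $B$ lies in $[H]^\rho$. Each $B_i$ is cofinal in $H_i$, so $S(B)$ is formed by the same case and the same shifts as $S(H)$, whence $S(B)=Y$. By the second statement, $S(H)$ is homogeneous for $F$.
\end{proof}

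\section{Summary and further work}\label{summary:section}
\subsection{The trichotomy}
The classification of countable exponents is now immediate.

\trichotomy*
\begin{proof}
Case (1) and the first assertion of case (2) are contained in Theorem \ref{countable:thm}. The second assertion of case (2) is Theorem \ref{initial:thm} with $\kappa=\omega_1$. Case (3) is Observation \ref{nontame:obs}.
\end{proof}

\subsection{Dependence on $\alpha$}
Question 3 of \cite{GSW} asks whether $\twoalphalex\rightarrow(\tau)^\tau$ is equivalent to $\lexpow{|\alpha|}\rightarrow(\tau)^\tau$ whenever $\tau$ embeds in the latter order. The answer is yes for every scattered, well-orderable $\tau$. For infinite tame $\tau$ this follows from Theorem \ref{tame:thm}, and if $\tau$ is not tame then both relations fail, by the proof of Theorem \ref{scattered:thm}. Our arguments do not settle the question for arbitrary $\tau$.

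\begin{thebibliography}{GSW26}
\bibitem[Ga25]{Ga} L.\ A.\ Gardiner, \textit{Infinite-exponent partition relations on the real line}, arXiv:2507.12361 (2025)
\bibitem[GS26]{GS} L.\ A.\ Gardiner, J.\ Schilhan, \textit{Structural infinite-exponent partition relations and weak choice principles}, arXiv:2605.21259 (2026)
\bibitem[GSW26]{GSW} L.\ A.\ Gardiner, J.\ Schilhan, T.\ Weinert, \textit{Infinite-exponent partition relations on higher analogues of the real line}, arXiv:2605.00636 (2026)
\bibitem[Ha08]{Ha} F.\ Hausdorff, \textit{Grundz\"uge einer Theorie der geordneten Mengen}, Mathematische Annalen, Volume 65 (1908), pp.\ 435--505
\bibitem[Ju68]{Ju} P.\ Jullien, \textit{Contribution \`a l'\'etude des types d'ordres dispers\'es}, doctoral thesis, Universit\'e de Marseille (1968)
\bibitem[Lav71]{Lav} R.\ Laver, \textit{On Fra\"iss\'e's order type conjecture}, Annals of Mathematics, Volume 93, no.\ 1 (1971), pp.\ 89--111
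\bibitem[LPW14]{LPW} C.\ Laflamme, M.\ Pouzet, R.\ Woodrow, \textit{Equimorphy -- the case of chains}, arXiv:1407.2894 (2014)
\bibitem[LSW17]{LSW} P.\ L\"ucke, P.\ Schlicht, T.\ Weinert, \textit{Choiceless Ramsey theory of linear orders}, Order, Volume 34 (2017), pp.\ 369--418
\end{thebibliography}
\end{document}
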